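\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\op}{\operatorname{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewenvironment{proof}{{\noindent\bf Proof.}}{\hfill $\Box$\par\vskip3mm}

\title{Maximal Subalgebras as Stabilizers\\ in Modules of Length at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of the Iovanov--Sistko classification of the maximal subalgebras of a finite dimensional algebra. A minimality argument shows that each maximal subalgebra is the stabilizer of a subspace in a module of length at most two. When the simple modules are Schur, the classification is read off from this module by linear algebra. The classification for arbitrary finite dimensional algebras follows by the same method, and the theorems of Burnside and Racine are obtained as consequences.
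\footnote{{2020 \textit{Mathematics Subject Classification}. Primary 16P10; Secondary 16S50, 16G10}\\
{\bf Keywords} maximal subalgebra, stabilizer, module of length two, split type, semisimple type}
\end{abstract}

\section*{Introduction}

A set generates a finite dimensional algebra exactly when it lies in no maximal subalgebra, so a list of the maximal subalgebras is a list of all obstructions to generation. The oldest result of this kind is Burnside's theorem \cite{Bur}: over an algebraically closed field, a proper subalgebra of a matrix algebra has a non-trivial invariant subspace. Racine \cite{Rac} determined the maximal subalgebras of central simple algebras, and Ferrand and Olivier \cite{FO} studied the commutative problem. Matrix algebras over finite fields are treated in \cite{KMP}, finite semisimple rings in \cite{PW}, and the product of a simple ring with itself in \cite{Az}. The classification for an arbitrary finite dimensional algebra is due to Iovanov and Sistko \cite{IS}. It has since been applied to varieties of subalgebras \cite{Sis}, to chains of subalgebras \cite{SS1}, and to random generation \cite{SS2}.

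The proof in \cite{IS} passes through three separate problems. The radical is handled by an analysis of ideals and Malcev's conjugacy theorem (Lemma 2.3 and Theorem 2.5 there). Products of simple algebras are handled by comparing Wedderburn decompositions and applying Skolem--Noether (Lemma 3.8 to Theorem 3.10). Simple algebras are handled by means of bicommutants and Racine's theorem (Lemma 3.6). We know of no other proof of the full result.

Our goal is to replace these steps by one observation. Given a maximal subalgebra $A\subset B$, take a smallest $B$-module $M$ having an $A$-submodule $V$ which is not a $B$-submodule. Then $A$ is the stabilizer of $V$, and $V$ is a complement to \emph{every} non-zero proper $B$-submodule of $M$. Hence $M$ is simple, a sum of two simples, or a non-split extension of two simples. These possibilities give the main theorem.

\begin{theorem}\label{t.main}
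Let $B$ be a finite dimensional algebra over a field $\KK$, with $\End_B(S)=\KK$ for every simple module $S$. Let $J$ be its Jacobson radical, and let $A_0=\prod_i M_{n_i}(\KK)$ be a subalgebra with $B=A_0\oplus J$. Then every maximal subalgebra of $B$ is conjugate in $B$ to one of the following:
\begin{enumerate}
\item[(a)] $\big(B(k,n_i-k)\times\prod_{l\neq i}M_{n_l}(\KK)\big)\oplus J$, where $0<k<n_i$ and $B(k,n_i-k)$ consists of the block upper triangular matrices with diagonal blocks of sizes $k$ and $n_i-k$;
\item[(b)] $\big(\Delta\times\prod_{l\neq i,j}M_{n_l}(\KK)\big)\oplus J$, where $i\neq j$, $n_i=n_j$, and $\Delta$ is the diagonal of $M_{n_i}(\KK)\times M_{n_j}(\KK)$;
\item[(c)] $A_0\oplus H$, where $J^2\subseteq H\subset J$ and $H/J^2$ is a maximal $A_0$-sub-bimodule of $J/J^2$;
\item[(d)] $\big(C(F)\times\prod_{l\neq i}M_{n_l}(\KK)\big)\oplus J$, where $F\subseteq M_{n_i}(\KK)$ is a minimal field extension of $\KK$ and $C(F)$ is its centralizer in $M_{n_i}(\KK)$.
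\end{enumerate}
Type (d) does not occur if $\KK$ is algebraically closed, or if all $n_i=1$.
\end{theorem}

This is Theorem 0.1 of \cite{IS}, with one necessary correction. In the arXiv version, whose numbering we follow, that statement lists only (a)--(c). Type (d) cannot be left out, as $\CC\subset M_2(\RR)$ shows, and it is recorded later in that paper (Remark 3.11). Proposition \ref{p.d} says exactly when the list (a)--(c) is complete.

The proof of Theorem \ref{t.main} needs only that $J$ is nilpotent and that $A_0$-modules are direct sums of column spaces. It does not use the theorems of Burnside, Racine, Skolem--Noether or Malcev, nor the double centralizer theorem. The conjugating elements are read off from $V$. We also prove the general form of the classification in \cite{IS}, with no hypothesis on the simple modules and with the converse included (Theorem \ref{t.gen}).

Our argument has classical relatives. Realizing a subobject as the stabilizer of a subspace is familiar from Chevalley's theorem on algebraic groups \cite[\S 11.2]{Hum}, and testing surjectivity on subrepresentations is familiar from Tannakian theory \cite[Proposition 2.21]{DM}. Invariant graphs in a sum of two modules occur in Goursat's lemma and in the theory of density theorems; see for instance \cite{Arv}. What we add is the minimal choice in Lemma \ref{l.key}, which produces all the types at once.

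There are four sections. The first contains the minimality argument, and the second deduces Theorem \ref{t.main}. The third treats arbitrary finite dimensional algebras, and the fourth gives examples and consequences.

\section{General Results}\label{s.gen}

\noindent Algebras are associative and unital, subalgebras contain $1$, and maximal subalgebras are proper. Modules are left modules unless stated otherwise. All algebras and modules are finite dimensional over $\KK$. A field extension is {\bf minimal} if it is proper and has no strictly intermediate field.

Let $B$ be any algebra and $J=J(B)$. Write $B/J=\prod_i B_i$ with each $B_i$ simple, and let $\pi_i:B\rightarrow B_i$ be the projections. Let $S_i$ be the simple $B_i$-module, and regard $B_i$ as a subalgebra of $\End_\KK(S_i)$. For a subspace $V$ of a $B$-module $M$, put
$$\Stab(V)=\{b\in B\mid bV\subseteq V\}.$$
This is a subalgebra containing $\Ann(M)$, and $\Stab(uV)=u\Stab(V)u^{-1}$ for every unit $u\in B$.

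\begin{definition}
A {\bf witness} for a subalgebra $A\subseteq B$ is a pair $(M,V)$, where $M$ is a $B$-module and $V\subseteq M$ is an $A$-submodule which is not a $B$-submodule. It is {\bf minimal} if $\dim M$ is as small as possible.
\end{definition}

\noindent Every proper subalgebra $A$ has the witness $(B,A)$, and hence has a minimal one.

\begin{lemma}\label{l.key}
If $(M,V)$ is a minimal witness, then $M=N\oplus V$ as vector spaces for every non-zero proper $B$-submodule $N$ of $M$. In particular, $M$ has length at most two.
\end{lemma}

\begin{proof}
Both $N$ and $M/N$ are smaller than $M$, so their $A$-submodules $V\cap N$ and $(V+N)/N$ are $B$-submodules. Thus $V\cap N$ and $V+N$ are $B$-submodules of $M$, and
$$\big(M/(V\cap N),\ V/(V\cap N)\big)\qquad\text{and}\qquad (V+N,\ V)$$
are again witnesses. Minimality gives $V\cap N=0$ and $V+N=M$. All non-zero proper $B$-submodules therefore have the same dimension, so none strictly contains another.
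\end{proof}

\begin{corollary}\label{c.three}
Let $A$ be a maximal subalgebra of $B$, with minimal witness $(M,V)$. Then $A=\Stab(V)$, and one of the following holds:
\begin{enumerate}
\item[(I)] $M=S_i$ for some $i$.
\item[(II)] $M=S_i\oplus S_j$, possibly with $i=j$, and there is a linear bijection $f:S_j\rightarrow S_i$ such that $A=\{b\in B\mid \pi_i(b)f=f\pi_j(b)\}$.
\item[(III)] The modules $S=JM$ and $M/S$ are simple, and $M=S\oplus V$ as vector spaces. In particular $JS=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $A\subseteq\Stab(V)\neq B$, so $A=\Stab(V)$. If $JM\neq 0$, then $JM$ is a non-zero proper submodule, and the lemma gives (III). If $JM=0$, then $M$ is semisimple, so it is $S_i$ or $S_i\oplus S_j$. In the latter case $V$ is a complement to both summands. It is therefore the graph $\{(ft,t)\mid t\in S_j\}$ of a linear bijection $f$, and $b$ stabilizes this graph exactly when $\pi_i(b)f=f\pi_j(b)$.
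\end{proof}

\section{The Schur Classification}\label{s.schur}

\noindent We now prove Theorem \ref{t.main}. Here $B_i=M_{n_i}(\KK)$ and $S_i=\KK^{n_i}$. For $g\in GL_{n_i}(\KK)$, let $g^{(i)}$ be the unit of $A_0$ with component $g$ in position $i$ and $1$ elsewhere.

\bigskip

\begin{proof}
Let $A$ be maximal. We go through the cases of Corollary \ref{c.three}.

\smallskip
\noindent{\it Case (I).} The subspace $V\subset\KK^{n_i}$ has dimension $k$ with $0<k<n_i$. Some $g^{(i)}$ carries it to the span of the first $k$ basis vectors, whose stabilizer is the algebra (a).

\smallskip
\noindent{\it Case (II).} Here $n_i=n_j$ and $f$ is an invertible matrix. If $i\neq j$, then $u=f^{(i)}$ gives $u^{-1}Au=\{b\mid\pi_i(b)=\pi_j(b)\}$, which is the algebra (b).

If $i=j$, then $A=\pi_i^{-1}(C(f))$, and $f$ is not scalar because $A\neq B$. The kernel of any element of $\KK[f]$ is an $A$-submodule of $S_i$. Since $S_i$ is smaller than $M$, this kernel is a $B$-submodule, so it is $0$ or $S_i$. Hence $\KK[f]$ is a field. Choose a minimal extension $F$ of $\KK$ inside it. Then $A\subseteq\pi_i^{-1}(C(F))\neq B$, so $A$ is the algebra (d).

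\smallskip
\noindent{\it Case (III).} Write $M=S\oplus T$ as $A_0$-modules. Both $S$ and $T\cong M/S$ are simple over $A_0$. The action of $J$ defines a map of $A_0$-bimodules
$$\rho:J\longrightarrow\Hom_\KK(T,S),\qquad \rho(x)(t)=xt,$$
which is non-zero because $JT=JM\neq0$. Its target is a full space of rectangular matrices, acted on by a full matrix algebra on each side. This is a simple bimodule, so $\rho$ is onto.

Being a complement of $S$, the subspace $V$ is the graph of a linear map $T\rightarrow S$. Writing this map as $\rho(x)$, we obtain
$$V=(1+x)T,\qquad\text{so}\qquad A=(1+x)\Stab(T)(1+x)^{-1}.$$
Now $A_0$ stabilizes $T$, while $y\in J$ does so exactly when $yT\subseteq S\cap T=0$. Thus $\Stab(T)=A_0\oplus H$ with $H=\ker\rho$. Since $J^2M=0$ and $J/H\cong\Hom_\KK(T,S)$ is simple, this is the algebra (c).

\smallskip
Finally, type (d) requires a proper field extension of $\KK$ inside some $M_{n_i}(\KK)$. There is none if $\KK$ is algebraically closed or all $n_i=1$.
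\end{proof}

\section{The General Classification}\label{s.class}

\noindent We now drop the hypothesis on the simple modules. Corollary \ref{c.three} still applies, and the only new phenomena occur inside a simple factor of $B/J$.

\subsection{The Simple Case}

\noindent We use three textbook facts about a central simple algebra $E$ over a field $F$; see \cite[Chapter 12]{Pi}.
\begin{enumerate}
\item[(F1)] The natural map $E\otimes_F E^{\op}\rightarrow\End_F(E)$ is bijective.
\item[(F2)] If $E'$ is a simple $F$-algebra, then $E'\otimes_F E$ is simple.
\item[(F3)] If $E'$ is a simple $F$-subalgebra of $E$, then its centralizer $C_E(E')$ is simple, and $C_E(C_E(E'))=E'$.
\end{enumerate}

Let $B=M_n(D)=\End_D(S)$, where $D$ is a division $\KK$-algebra and $S=D^n$ is a right $D$-vector space. Let $Z$ be the common center of $B$ and $D$. The names in the next definition are those of \cite{IS}.

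\begin{definition}
A $\KK$-subalgebra $A\subset B$ has {\bf type S1} if it is the stabilizer of a non-zero proper $D$-subspace of $S$, that is, a conjugate of a block upper triangular algebra with two blocks. It has {\bf type S2} if $A=C_B(F)$ for a minimal field extension $F\subseteq B$ of $Z$. It has {\bf type S3} if it is central simple over a subfield $F\subset Z$, the extension $Z/F$ is minimal, and multiplication $Z\otimes_F A\rightarrow B$ is bijective.
\end{definition}

\begin{proposition}\label{p.simple}
The maximal $\KK$-subalgebras of $M_n(D)$ are exactly those of types S1, S2 and S3.
\end{proposition}

\begin{proof}
Let $A$ be maximal, and suppose first that $Z\subseteq A$. The operators $s\mapsto asd$, with $a\in A$ and $d\in D$, span a $Z$-subalgebra $R$ of $\End_Z(S)$. It is proper, because
$$\dim_Z R\leq\dim_Z A\cdot\dim_Z D<n^2(\dim_Z D)^2=\dim_Z\End_Z(S).$$
Apply Theorem \ref{t.main} over $Z$ to a maximal subalgebra of $\End_Z(S)$ containing $R$. Only (a) and (d) are possible, so $R$ stabilizes a non-zero proper subspace $W$ or centralizes a minimal field extension $F\subseteq\End_Z(S)$ of $Z$. As $R$ contains the right multiplications by $D$, in the first case $W$ is a $D$-subspace, and in the second $F\subseteq\End_D(S)=B$. By maximality, $A=\Stab(W)$ or $A=C_B(F)$.

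Suppose next that $Z\not\subseteq A$, so that $ZA=B$. We extend the center, as in \cite[Lemma 3.6]{IS}. The ideal $ZJ(A)$ of $B$ is nilpotent, so $A$ is semisimple. The center $F$ of $A$ commutes with $ZA=B$, so it is a subfield of $Z$. Hence $A$ is central simple over $F$, and by (F2) the surjection $Z\otimes_F A\rightarrow B$ is bijective. By (F1), an $A$-sub-bimodule of $Z\otimes_F A$ is stable under $1\otimes\End_F(A)$, so it equals $L\otimes_F A$ for an $F$-subspace $L\subseteq Z$. The algebras between $A$ and $Z\otimes_F A$ thus correspond to the fields between $F$ and $Z$. This shows that $A$ has type S3, and also that every subalgebra of type S3 is maximal.

It remains to see that types S1 and S2 are maximal. If $A=\Stab(W)$, then $B/A\cong\Hom_D(W,S/W)$. This is a simple $A$-bimodule, since $A$ maps onto $\End_D(W)\times\End_D(S/W)$. So $A$ is maximal.

If $A=C_B(F)$ has type S2, then $A\otimes_Z D^{\op}$ is simple by (F3) and (F2). Over this algebra $S$ is semisimple with endomorphism ring $C_B(A)=F$, a field, so $S$ is simple. Thus $A$ lies in no subalgebra of type S1. By the first paragraph, a maximal subalgebra containing $A$ is then $C_B(F')$ for a field $F'\supsetneq Z$. Now $F'\subseteq C_B(A)=F$ forces $F'=F$, so $A$ is maximal.
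\end{proof}

\noindent{\bf Note:} The case $Z=\KK$ is Racine's theorem \cite{Rac}.

\subsection{The General Case}

\noindent The following theorem contains the classification given in Theorem 2.5, Lemma 3.6 and Theorem 3.10 of \cite{IS} for finite dimensional algebras. In the language of that paper, (i) is the split type, and (ii) and (iii) form the semisimple type.

\begin{theorem}\label{t.gen}
The maximal subalgebras of a finite dimensional $\KK$-algebra $B$ are exactly the following:
\begin{enumerate}
\item[(i)] the subalgebras $A$ such that $A+J=B$ and $H=A\cap J$ is a maximal $B$-sub-bimodule of $J$;
\item[(ii)] the subalgebras $\{b\mid\pi_i(b)=\varphi(\pi_j(b))\}$, where $i\neq j$ and $\varphi:B_j\rightarrow B_i$ is an isomorphism of $\KK$-algebras;
\item[(iii)] the subalgebras $\pi_i^{-1}(C)$, where $C\subset B_i$ has type S1, S2 or S3.
\end{enumerate}
In (i) we have $J^2\subseteq H=J(A)$, and $B/H=A/H\oplus J/H$ is a trivial extension. If moreover $B/J$ is separable and $A_0$ is a subalgebra with $B=A_0\oplus J$, then $A$ is conjugate to $A_0\oplus H$.
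\end{theorem}

\begin{proof}
Let $A$ be maximal, and apply Corollary \ref{c.three}. In case (I), and in case (II) with $i=j$, we have $\ker\pi_i=\Ann(M)\subseteq A$. Proposition \ref{p.simple} then gives (iii).

In case (II) with $i\neq j$, an element $b$ with $\pi_i(b)=0$ and $\pi_j(b)=1$ is not in $A$. So $A+\ker\pi_i=B$, that is, $\pi_i(A)=B_i$. Likewise $\pi_j(A)=B_j$. Hence $\varphi(y)=fyf^{-1}$ maps $B_j$ onto $B_i$, which gives (ii).

In case (III), an element $x\in J$ lies in $A$ exactly when $xV\subseteq S\cap V=0$, that is, when $xM=0$. So $H=A\cap J=J\cap\Ann(M)$ is an ideal of $B$ different from $J$, and $A+J=B$ by maximality. For an ideal $H'$ between $H$ and $J$, the subalgebra $A+H'$ meets $J$ in $H'$. Thus $H'$ is $H$ or $J$, which gives (i).

Conversely, the algebras (iii) are maximal by Proposition \ref{p.simple}. For the others it suffices to show that $B/A$ is a simple $A$-bimodule. In (ii), the map $\pi_i-\varphi\pi_j$ identifies $B/A$ with $B_i$, on which $A$ acts through $\pi_i(A)=B_i$. This bimodule is simple. In (i), we have $B/A\cong J/H$. This simple $B$-bimodule is killed on both sides by the nilpotent ideal $J$. Hence $J^2\subseteq H$, and $J/H$ remains simple over $A$ because $A+J=B$.

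Finally, in (i) the ideal $H$ is nilpotent and $A/H\cong B/J$. So $H=J(A)$, and $A/H$ is a complement of the square-zero radical $J/H$ of $B/H$. Malcev's theorem \cite[Chapter 11]{Pi} states that if an algebra is separable modulo its radical, then any two subalgebras complementary to the radical are conjugate. Apply it to $A/H$ and $(A_0\oplus H)/H$, and lift the conjugating unit to $B$.
\end{proof}

\noindent{\bf Note:} All the algebras listed in Theorem \ref{t.main} are therefore maximal. Types (a) and (d) fall under (iii), and type (b) under (ii). Type (c) falls under (i), since an $A_0$-sub-bimodule of $J$ containing $J^2$ is an ideal of $B$.

\section{Applications and Examples}\label{s.ae}

\subsection{Small Witnesses}

\noindent All four types can be seen with $2\times2$ matrices.

\begin{example}
Let $M=\KK^2$, with basis $e_1,e_2$. For $B=M_2(\KK)$, the stabilizer of $\KK e_1$ has type (a). For $B$ the diagonal matrices, the stabilizer of $\KK(e_1+e_2)$ consists of the scalars and has type (b). For $B$ the upper triangular matrices, the stabilizer of $\KK e_2$ consists of the diagonal matrices and has type (c).
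\end{example}

\begin{example}
Let $B=M_2(\RR)$ and $M=\RR^2\oplus\RR^2$, and let $V$ be the graph of a rotation through a right angle. Then $\Stab(V)\cong\CC$ has type (d). Its dimension is $2$, whereas type (a) has dimension $3$ and types (b) and (c) do not exist in $B$.
\end{example}

\subsection{When Three Types Suffice}

\begin{proposition}\label{p.d}
In Theorem \ref{t.main}, types (a)--(c) account for all maximal subalgebras if and only if no $n_i$ is divisible by the degree of a proper finite field extension of $\KK$.
\end{proposition}

\begin{proof}
If $F\subseteq M_{n_i}(\KK)$ is a field extension of $\KK$, then $\KK^{n_i}$ is an $F$-vector space, so $[F:\KK]$ divides $n_i$. Conversely, a proper extension of degree dividing $n_i$ contains a minimal one, which embeds in $M_{n_i}(\KK)$. This yields a maximal subalgebra $A$ of type (d). It contains $J$, and by (F3) the algebra $A/J$ is semisimple with as many simple factors as $B/J$. No conjugate of an algebra (a), (b) or (c) has these properties.
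\end{proof}

\subsection{Burnside's Theorem for Arbitrary Algebras}

\noindent For $B=M_n(\KK)$ with $\KK$ algebraically closed, only type (a) survives in Theorem \ref{t.main}. This is Burnside's theorem. Lemma \ref{l.key} gives at once a version for every algebra and every field.

\begin{corollary}
A subalgebra $A$ of a finite dimensional algebra $B$ equals $B$ if and only if, in every $B$-module of length at most two, each $A$-submodule is a $B$-submodule.
\end{corollary}

\end{document}
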